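\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rel}{\mathrel{\triangleleft}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the Infinite Zeros Problem for\\ Simple Linear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{Infinite Zeros Problem} asks whether the solution of a linear
differential equation with constant algebraic coefficients vanishes at
arbitrarily large times. It is known to be decidable up to order~$8$. We
prove that for simple equations (those without repeated characteristic
roots) it is decidable up to order~$11$, and that so is ultimate
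non-negativity. Subject to Schanuel's conjecture, the Continuous Skolem
Problem is decidable for the same equations.
\end{abstract}

\section{Introduction}

A (real) \defemph{exponential polynomial} of \defemph{order} $n$ is a
solution $f:\RR\to\RR$ of
\begin{equation}\label{ode}
f^{(n)}+a_{n-1}f^{(n-1)}+\dots+a_0f=0\,,
\end{equation}
where the $a_j$ and the initial values $f(0),\dots,f^{(n-1)}(0)$ are real
algebraic numbers. It is \defemph{simple} if the characteristic polynomial
$x^n+a_{n-1}x^{n-1}+\dots+a_0$ has no repeated roots. The imaginary parts
of the characteristic roots are the \defemph{frequencies} of $f$. Simple
exponential polynomials are the linear observables $u^Te^{At}v$ of flows
with a diagonalisable matrix $A$. They arise in control theory, hybrid
systems and continuous-time Markov chains.

We consider three decision problems. The \defemph{Infinite Zeros Problem}
asks whether $f$ has infinitely many zeros in $[0,\infty)$. The
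\defemph{Ultimate Non-Negativity Problem} asks whether $f(t)\ge0$ for all
large $t$. The \defemph{Continuous Skolem Problem} asks whether $f$ has a
zero in $[0,\infty)$; its \emph{bounded} version asks the same of a given
bounded interval with rational endpoints.

Decidability is open for all three. Bell, Delvenne, Jungers and
Blondel~\cite{BDJB10} settled several special cases, including some in
which the dominant frequencies are linearly independent over $\QQ$. Chonev,
Ouaknine and Worrell decided the Infinite Zeros Problem up to
order~$7$~\cite{COW16b} and then up to order~$8$~\cite{COW23}, and obtained
the same range for the Continuous Skolem Problem under Schanuel's
conjecture. They also treated arbitrary orders when the frequencies span a
$\QQ$-vector space of dimension one or, for simple equations, of dimension
two~\cite{COW16a}. Finally, they showed that an algorithm for the Infinite
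Zeros Problem at order~$9$ would compute the Lagrange constants of all real
algebraic numbers. That reduction uses repeated roots. For simple equations
with three or more independent frequencies, the problem has remained open
from order~$9$ onwards.

\medskip\noindent
\textbf{Main Result.}
We prove that the Infinite Zeros and Ultimate Non-Negativity Problems are
decidable for all simple exponential polynomials of order $11$ or less. No
conjecture is needed, and the frequencies are unrestricted. Under
Schanuel's conjecture, the Continuous Skolem Problem is decidable in the
same range. For simple equations of any order, we can decide whether the
zeros have bounded gaps.

We do not settle the three problems in all orders. Our method stops at
order~$12$, for a reason explained below.

\medskip\noindent
\textbf{Comparison with Related Work.}
Our starting point is the method by which Ouaknine and Worrell~\cite{OW14}
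decided Positivity for simple linear recurrence sequences of order at
most~$9$. They view the dominant terms as a function on a torus, for which
the only delicate case is a minimum of exactly zero. If there are few
terms, this minimum is attained at finitely many algebraic points. Baker's
theorem keeps the orbit polynomially far from those points, which outweighs
the exponentially small remaining terms.

Two obstacles arise in continuous time. First, if the dominant frequencies
are commensurable then the flow passes through the minimising points
periodically, and the smaller terms cannot be ignored. We therefore apply
the method to a \emph{limit set} that takes all terms into account. Its
construction extends the cell-decomposition argument of~\cite{COW16a} from
two frequencies to any number. Second, at order~$11$ the minimising points
can form curves. Lemma~\ref{five} shows that each such curve lies in a
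coset of a proper subtorus. This lemma and the analysis of
Sec.~\ref{nine} are the main new ingredients. The proof of the lemma starts
from a known description of tropical singular points~\cite{DT12,MMS12}.
The use of the Skolem--Mahler--Lech theorem along a coset goes back to van
der Poorten and Tijdeman~\cite{PT75}.

Decidability of the discrete Skolem Problem, and of Positivity for simple
recurrences of all orders, has recently been announced; see~\cite{Bac26}.
We do not use those results. They concern algebraic characteristic roots,
whereas sampling an exponential polynomial at equally spaced times
generally produces transcendental ones. For example,
\begin{equation}\label{barrier}
f(t)=(1-\cos t)+\bigl(\cos(\sqrt2\,t)+2\cos(\sqrt3\,t)\bigr)^2-e^{-t}
\end{equation}
is simple of order $12$, and is positive at positive odd multiples of
$\pi$. It can therefore have finitely many zeros only if
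\[
\bigl|\cos(2\pi k\sqrt2)+2\cos(2\pi k\sqrt3)\bigr|>e^{-\pi k}
\]
for all large integers $k$. We know of no proof of this inequality.

Section~\ref{prelim} fixes notation and Sec.~\ref{decidability} proves the
main result. The results that we quote are stated in App.~\ref{tools}. The
two lemmas on zero sets are proved in App.~\ref{lemmas}.

\section{Exponential Polynomials}\label{prelim}

Let $f$ be simple and not identically zero. From Eq.~(\ref{ode}) we can
compute an expression
\[
f(t)=\sum_{j=1}^n c_je^{\lambda_jt}
\]
with distinct algebraic $\lambda_j$ and algebraic $c_j$. We discard the
terms with $c_j=0$, which can only lower $n$. As $f$ is real, non-real
terms come in conjugate pairs. Write $\alpha_j=\re\lambda_j$. Multiplying
$f$ by a real exponential, we may assume that $\max_j\alpha_j=0$. The roots
with $\alpha_j=0$ are \defemph{dominant}.

Compute a basis $b=(b_1,\dots,b_r)$ of the additive group generated by the
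frequencies. If $r=0$ then $f$ has constant non-zero sign beyond a
computable threshold, so we assume $r\ge1$. We have
$\lambda_j=\alpha_j+i\,p_j\cdot b$ for vectors $p_j$ that generate $\ZZ^r$.

Let $\TT$ be the unit circle in $\CC$. For $z\in\TT^r$ and $p\in\ZZ^r$,
write $z^p$ for the corresponding monomial. Put
\begin{equation}\label{lift}
\gamma(t)=(e^{ib_1t},\dots,e^{ib_rt})\,,\qquad
F_t(z)=\sum_{j=1}^nc_je^{\alpha_jt}z^{p_j}\,,\qquad
h(z)=\sum_{\alpha_j=0}c_jz^{p_j}\,.
\end{equation}
Then $F_t$ and $h$ are real on $\TT^r$, $f(t)=F_t(\gamma(t))$, and
$F_t\to h$ uniformly. Changing the basis $b$ amounts to applying an
automorphism of $\TT^r$, and we shall do so freely.

A \defemph{trigonometric polynomial} is a function on $\TT^r$ of the form
\begin{equation}\label{trig}
a+\sum_{j=1}^m\bigl(d_jz^{\ell_j}+\overline{d_j}z^{-\ell_j}\bigr)\,,
\end{equation}
where $a\in\RR$, the $d_j\in\CC$ and $\ell_j\in\ZZ^r$ are non-zero, and
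$\ell_i\ne\pm\ell_j$ for $i\neq j$. Its \defemph{length} is $m$, and its
\defemph{rank} is the dimension of the span of the $\ell_j$. Its mean is
$a$. In particular, a non-zero trigonometric polynomial with $a\le0$ takes
negative values.

A \defemph{coset of codimension $k$} is a set
$\{z\in\TT^r:z^{q_1}=\zeta_1,\dots,z^{q_k}=\zeta_k\}$, where the
$q_i\in\ZZ^r$ are linearly independent and $\zeta_i\in\TT$. A subset of
$\TT^r$ is \defemph{thin} if finitely many cosets of codimension $2$ cover
it.

We regard $\TT^r$ as a subset of $\RR^{2r}$. To compute a semi-algebraic
set means to produce a defining formula with real algebraic coefficients.
We set $\dim\emptyset=-1$ and $\dist(z,\emptyset)=\infty$. A subset of
$[0,\infty)$ has \defemph{bounded gaps} if, for some $L$, it meets every
interval $[t,t+L]$ with $t\ge0$.

\section{Decidability}\label{decidability}

This section proves the following two theorems.

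\begin{theorem}\label{main}
For simple exponential polynomials of order $11$ or less:
\begin{enumerate}
\item the Infinite Zeros and Ultimate Non-Negativity Problems are
decidable;
\item if Schanuel's conjecture holds, the Continuous Skolem Problem is
decidable.
\end{enumerate}
For order $10$ or less, the Continuous Skolem Problem reduces
unconditionally to its bounded version.
\end{theorem}

\begin{theorem}\label{allorders}
For simple exponential polynomials of arbitrary order, it is decidable
whether the non-negative zeros have bounded gaps. The conclusions of
Thm.~\ref{main}, including the unconditional reduction, also hold in
arbitrary order if the $m$ positive frequencies of the dominant roots span
a $\QQ$-vector space of dimension at least $\max(2,m-1)$.
\end{theorem}

Fix a relation $\rel$, either $<$ or $\le$, and put
\[
E=\{t\ge0:f(t)\rel0\}\,.
\]
It suffices to study whether $E$ is bounded. Indeed, $f$ is ultimately
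non-negative iff $\{t\ge0:f(t)<0\}$ is bounded. Since $f$ is analytic and
non-zero, it has infinitely many zeros in $[0,\infty)$ iff both
$\{t\ge0:f(t)\le0\}$ and $\{t\ge0:-f(t)\le0\}$ are unbounded.

\medskip\noindent
\textbf{High-Level Synopsis (I).}
A time $t$ lies in $E$ exactly when $\gamma(t)$ lies in the moving target
\[
S_t=\{z\in\TT^r:F_t(z)\rel0\}\,.
\]
These targets converge exponentially fast to a computable semi-algebraic
set $V$. Our algorithm computes $\dim V$ and declares $E$ unbounded iff
$\dim V\ge r-1$.

If $\dim V\ge r-1$ then the flow repeatedly crosses $V$, and hence $S_t$.
If $V$ is thin then Baker's theorem keeps the flow too far from $V$ to meet
$S_t$. Both facts hold in every order. The order bound is used only to
analyse the remaining possibility, that $V$ has codimension at least $2$
but is not thin.

\subsection{The Limit Set}\label{limit}

Define
\[
V=\{z\in\TT^r:\dist(z,S_t)\to0\text{ as }t\to\infty\}\,.
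\]
As $F_t\to h$ uniformly,
\begin{equation}\label{sandwich}
\{h<0\}\subseteq V\subseteq\{h\le0\}\,.
\end{equation}
Write $y(t)=(e^{\alpha_1t},\dots,e^{\alpha_nt})$. Then $S_t=S(y(t))$ for
the semi-algebraic family $S(y)=\{z:\re\sum_jc_jy_jz^{p_j}\rel0\}$. When
convenient, we append further coordinates $e^{-\delta t}$ to $y(t)$.

\begin{proposition}\label{converge}
The set $V$ is compact, semi-algebraic and computable. One can compute a
rational $\delta>0$ and a threshold beyond which each of $S_t$ and $V$ lies
in the $e^{-\delta t}$-neighbourhood of the other.
\end{proposition}

\begin{proof}
Apply Lem.~\ref{eventual} to the condition $\dist(z,S(y))<\varepsilon$,
with parameters $(z,\varepsilon)$. This shows that $V$ is semi-algebraic
and computable. It also shows that if $z\notin V$ then $\dist(z,S_t)$ is
bounded away from zero for large $t$. The functions $\dist(\cdot,S_t)$ are
$1$-Lipschitz whenever they are finite, so $V$ is closed. By compactness,
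either $V=\emptyset$ and $S_t=\emptyset$ for large $t$, or the Hausdorff
distance $D_t$ between $S_t$ and $V$ tends to zero.

In the latter case, $D_t$ is a semi-algebraic function of $y(t)$. Its graph
is given by sign conditions on finitely many polynomials $P(y,D)$. For each
large $t$, one of the polynomials $P(y(t),\cdot)$ is non-zero and vanishes
at $D_t$; otherwise all nearby values of $D$ would satisfy the same
conditions. As a function of $t$, each coefficient of $P(y(t),\cdot)$ is
either zero or asymptotic to some $ce^{\kappa t}$ with $c\neq0$.

If $D_t\ne0$, the two largest terms of the vanishing sum $P(y(t),D_t)$ are
within a constant factor of each other. Hence $D_t$ is within a constant
factor of $e^{qt}$, for some $q$ in a fixed finite set. Since $D_t\to0$,
only negative $q$ can occur for large $t$. Thus a suitable $\delta$ exists.
We find it, together with the threshold, by testing
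$\delta=1,\frac12,\frac13,\dots$ with Lem.~\ref{eventual}. \qed
\end{proof}

\begin{proposition}\label{cross}
The set $E$ has bounded gaps iff $\dim V\ge r-1$.
\end{proposition}

\begin{proof}
Suppose that $\dim V\le r-2$, and let $L>0$. The set
$V\cdot\gamma([-L,0])$ is compact and has measure zero. By
Thm.~\ref{kronecker}, there are arbitrarily large $s$ for which $\gamma(s)$
lies outside a fixed neighbourhood of this set. Then $\gamma([s,s+L])$ is
bounded away from $V$, so $E$ misses $[s,s+L]$ when $s$ is large, by
Prop.~\ref{converge}.

Now suppose that $\dim V\ge r-1$. Then $V$ contains a smooth semi-algebraic
hypersurface $M$, and some non-zero trigonometric polynomial $Q$ vanishes
on $M$. If the flow were tangent to $M$ everywhere, then $M$ would contain
an arc of some flow line $z\gamma(t)$. The analytic function
$Q(z\gamma(t))$ would vanish identically, giving $Q=0$ by
Thm.~\ref{kronecker}. So the flow is transversal to $M$ at some point.

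Near that point, use the tangents of the half-angles as semi-algebraic
coordinates $(\xi',\xi_r)\in\RR^{r-1}\times\RR$. After permuting them, $M$
contains the graph $\xi_r=g(\xi')$ of a smooth Lipschitz semi-algebraic
function on an open box $U$, and the flow is transversal to the whole
graph. (If $r=1$ then $U$ is a point.)

We next find a nearby graph inside $S_t$. Append the coordinate
$y_0=e^{-\delta t/2}$ to $y(t)$. Let $A$ be the set of pairs $(y,\xi')$,
with $\xi'\in U$, for which some $\xi_r$ satisfies
\[
|\xi_r-g(\xi')|<y_0\quad\text{and}\quad(\xi',\xi_r)\in S(y)\,.
\]
Choose such a $\xi_r=G(y,\xi')$ semi-algebraically, and partition $A$ into
finitely many semi-algebraic pieces on which $G$ is continuous. By
Lem.~\ref{eventual}, there are an open box $U'\subseteq U$ and a threshold
$T$ such that membership of $(y(t),\xi')$ in each piece is independent of
$t\ge T$ and $\xi'\in U'$. By Prop.~\ref{converge}, for all large $t$ there
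is some $\xi'\in U'$ with $(y(t),\xi')\in A$. So a single piece contains
all these pairs. Consequently $G_t(\xi')=G(y(t),\xi')$ is jointly
continuous on $[T,\infty)\times U'$, it tends uniformly to $g$, and its
graph lies in $S_t$.

Take a point $z^*$ on the graph of $g$ over $U'$. For small $\tau>0$, the
arc $z^*\gamma([-\tau,\tau])$ lies over $U'$, and its endpoints are
strictly on opposite sides of the graph. The same holds, with a uniform
margin, for all starting points in some neighbourhood $W$ of $z^*$. If $s$
is large and $\gamma(s)\in W$, then the continuous function
$\xi_r(\gamma(t))-G_t(\xi'(\gamma(t)))$ changes sign on $[s-\tau,s+\tau]$.
At one of its zeros we have $\gamma(t)\in S_t$. Such times $s$ have bounded
gaps by Thm.~\ref{kronecker}, and hence so does $E$. \qed
\end{proof}

\begin{proposition}\label{thin}
If $V$ is thin, one can compute $T$ such that $E\subseteq[0,T]$.
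\end{proposition}

\begin{proof}
Fix finitely many pairs $(q_i,q_i')$ of independent integer vectors. The
existence of $\zeta_i,\zeta_i'$ such that the cosets
$\{z^{q_i}=\zeta_i,\ z^{q_i'}=\zeta_i'\}$ cover $V$ is a first-order
statement over the real algebraic numbers. If it is true then it has
algebraic witnesses. We can therefore find a cover with algebraic
$\zeta_i,\zeta_i'$ by enumeration.

Let $t\in E$ exceed the threshold of Prop.~\ref{converge}. Then $\gamma(t)$
is within $e^{-\delta t}$ of one of these cosets. So for some $i$, and a
computable constant $C$,
\[
|\gamma(t)^{q_i}-\zeta_i|\le Ce^{-\delta t}\quad\text{and}\quad
|\gamma(t)^{q_i'}-\zeta_i'|\le Ce^{-\delta t}\,.
\]
The real algebraic numbers $q_i\cdot b$ and $q_i'\cdot b$ are linearly
independent over $\QQ$. By Thm.~\ref{baker}, one of the left-hand sides
exceeds $t^{-N}$ beyond a computable threshold, with $N$ computable. This
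gives a computable bound on $t$. \qed
\end{proof}

\noindent
\textbf{High-Level Synopsis (II).}
It remains to prove the following.

\begin{proposition}\label{structure}
Suppose that $n\le11$ and $\dim V\le r-2$. Then $E$ is bounded. Moreover
$V$ is thin, except possibly when $f$ has eleven dominant roots, $r=3$, and
$\rel$ is $\le$.
\end{proposition}

By Eq.~(\ref{sandwich}), $V$ consists of zeros of the non-negative function
$h$. Usually these zeros already form a thin set, by Lem.~\ref{few}. If
they do not, there are two reasons. Either $h$ has rank one, and then we
apply Lem.~\ref{few} to the smaller terms instead. Or $h$ has so many terms
that at most two others remain. With eleven dominant roots, $V$ can be a
curve that is not thin. There are then no smaller terms at all, so we need
only exclude exact hits, which the Skolem--Mahler--Lech theorem does. In
example~(\ref{barrier}), a twelfth term thickens such a curve, and the
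argument fails.

\medskip
We begin the proof. By Prop.~\ref{thin}, we are done whenever $V$ is thin.
This covers $V=\emptyset$. It also covers $r\le2$, since $V$ is then empty
or a finite subset of $\TT^2$. So assume that $r\ge3$ and $V\ne\emptyset$.

As $V$ has no interior, Eq.~(\ref{sandwich}) gives $h\ge0$ and
$V\subseteq\{h=0\}$. Hence $h$ is non-constant and has positive mean. Let
$m$ be its length and $\rho$ its rank. There are $2m+1$ dominant roots, so
$1\le m\le5$. If $\rho\ge2$ and $m\le\rho+1$, then $V$ is thin by
Lem.~\ref{few}. We assume from now on that this is not the case.

\subsection{Eleven Dominant Roots}\label{eleven}

Suppose that $m=5$. Then $F_t=h$ for all $t$, so $\rho=r\geq3$, and our
assumption forces $r=3$. Since $V\ne\emptyset$, the relation $\rel$ is
$\le$ and $V=\{h=0\}$. Thus $t\in E$ iff $\gamma(t)\in V$.

The set $V$ has dimension at most $1$, so it is a finite union of points
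and analytic semi-algebraic arcs. By Lem.~\ref{five}, it is covered by
finitely many cosets $\{z^q=\zeta\}$. Splitting these into their connected
components, we may take each $q$ to be primitive. It suffices to show that
each such coset contains $\gamma(t)$ for only finitely many $t\in E$.

After a change of basis, the coset is $\{z_1=\zeta\}$. The flow visits it
at the times $t_k=t_0+2\pi k/b_1$, for $k\in\ZZ$. Since $\dim V\le1$, the
Laurent polynomial $h(\zeta,z_2,z_3)$ is non-zero. Therefore
\[
f(t_k)=\sum_\nu d_\nu\mu_\nu^k\,,\qquad
\mu_\nu=\exp\bigl(2\pi i(\nu_2b_2+\nu_3b_3)/b_1\bigr)\,,
\]
where $\nu=(\nu_2,\nu_3)$ ranges over a non-empty finite subset of $\ZZ^2$
and each $d_\nu\ne0$. As $b_1,b_2,b_3$ are linearly independent over $\QQ$,
no quotient $\mu_\nu/\mu_{\nu'}$ with $\nu\neq\nu'$ is a root of unity. By
Thm.~\ref{sml}, only finitely many $f(t_k)$ vanish. So $E$ is finite.

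This argument gives no computable bound on $E$, and the dimension test does
not need one. Schanuel's conjecture supplies a bound, as follows. For
$t\ne0$, the numbers $ib_1t,ib_2t,ib_3t$ are linearly independent over
$\QQ$ and algebraic over $\QQ(t)$. The conjecture then implies that
$\QQ(\gamma(t))$ has transcendence degree at least $2$. Every point of $V$
has transcendence degree at most $1$, because $V$ is defined over the
algebraic numbers and $\dim V\le1$. Hence $E\subseteq\{0\}$.

\subsection{Nine or Fewer Dominant Roots}\label{nine}

Now $m\le4$, and either $(m,\rho)=(4,2)$ or $\rho=1$. We show that $V$ is
thin.

Suppose first that $(m,\rho)=(4,2)$. There are at most two non-dominant
terms. Since $r\ge3$, they form a conjugate pair whose exponent is
independent of those of $h$. So $r=3$ and, in a suitable basis,
\[
F_t(z)=h(z_1,z_2)+2e^{\alpha t}\re(cz_3)\,.
\]
Let $Z$ be the zero set of $h$ in $\TT^2$. Then $V$ contains
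$Z\times\{z_3:\re(cz_3)<0\}$. As $\dim V\le1$, the set $Z$ is finite. Hence
$V\subseteq Z\times\TT$ is thin.

Suppose next that $\rho=1$. Choose the basis so that $z=(z_1,w)$, with
$w\in\TT^{r-1}$, and $h$ depends only on $z_1$. Then $V$ is the union of
the sets $\{\zeta\}\times V_\zeta$, where $\zeta$ ranges over the finitely
many zeros of $h$ in $\TT$. Fix $\zeta$. Since $\dim V\le r-2$, the set
$V_\zeta$ has no interior in $\TT^{r-1}$. We must cover it by finitely many
cosets of codimension $1$.

The terms of $F_t$ that involve $w$ are all non-dominant. They form $k$
conjugate pairs, and $k\le4$ because $h$ has at least three terms. Their
$w$-exponents generate $\ZZ^{r-1}$, which has rank at least $2$.

\medskip\noindent
\emph{Case 1: $k\le3$.}
Let $\alpha$ be the largest $\alpha_j$ among the terms involving $w$. Let
$g(w)$ be the sum of $c_jz^{p_j}$ over those of them with
$\alpha_j=\alpha$, evaluated at $z_1=\zeta$. Then $g$ has mean zero and
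length at most $3$. As $t\to\infty$ and $z_1\to\zeta$, we have
\begin{equation}\label{compare}
F_t(z_1,w')-F_t(z_1,w)=e^{\alpha t}\bigl(g(w')-g(w)+o(1)\bigr)\,,
\end{equation}
uniformly in $w$ and $w'$.

Let $w\in V_\zeta$, and choose points $(z_1(t),w(t))\in S_t$ tending to
$(\zeta,w)$. If $g(w')<g(w)$, then Eq.~(\ref{compare}) gives
$F_t(z_1(t),w')<0$ for large $t$, so $w'\in V_\zeta$. Since $V_\zeta$ has
no interior, there can be no such $w'$. Thus $V_\zeta$ lies in the zero set
of $g-\min g$. If $g\ne0$ then Lem.~\ref{few} applies to this function, as
its length is at most $3$, and gives the required cosets.

If $g=0$, then two of the pairs have the same $w$-exponent up to sign.
Hence $k=3$ and $r=3$. In a suitable basis we have $w=(w_1,w_2)$, and the
only part of $F_t$ involving $w_2$ is a single pair
$2e^{\alpha't}\re(cz_1^ew_2)$. Repeat the preceding argument, changing only
$w_2$. It shows that if $(w_1,w_2)\in V_\zeta$, then
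$(w_1,w_2')\in V_\zeta$ whenever
$\re(c\zeta^ew_2')<\re(c\zeta^ew_2)$. So either $w_2$ is the unique
minimiser $w_2^*$ of this function on $\TT$, or the fibre of $V_\zeta$ over
$w_1$ is infinite. Since $\dim V_\zeta\le1$, only finitely many fibres are
infinite. Hence $V_\zeta$ is covered by $\{w_2=w_2^*\}$ and finitely many
cosets on which $w_1$ is constant.

\medskip\noindent
\emph{Case 2: $k=4$.}
We show that this case cannot occur. Here $F_t$ consists of $h$ and the
four pairs, and nothing else. Collecting equal real parts, write
$F_t(\zeta,w)=\sum_\alpha e^{\alpha t}g_\alpha(w)$. Each $g_\alpha$ has
mean zero. If they were not all zero, the non-zero one with largest
$\alpha$ would be negative on a non-empty open set, and this set would lie
in $V_\zeta$. So $F_t(\zeta,\cdot)=0$ for all $t$.

Each pair must therefore share its real part, and its $w$-exponent up to
sign, with another pair. As the $w$-exponents are not all proportional, the
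pairs form two groups of two. Let $\nu$ be the $w$-exponent of one group.
The coefficient of $w^\nu$ in $F_t$ is $e^{\alpha t}B(z_1)$, where $B$ is a
Laurent polynomial with exactly two terms and $B(\zeta)=0$. The non-zero
roots of such a polynomial are simple.

Let $\partial$ denote differentiation with respect to $\arg z_1$. We
conclude that $\partial F_t(\zeta,w)=\sum_\alpha e^{\alpha t}\tilde
g_\alpha(w)$, where the trigonometric polynomials $\tilde g_\alpha$ are not
all zero. Take any $w$ outside the zero set of the leading non-zero one.
For large $t$, we have $F_t(\zeta,w)=0$ and $\partial F_t(\zeta,w)\ne0$. So
$F_t$ takes negative values arbitrarily close to $(\zeta,w)$, and
$w\in V_\zeta$. Thus $V_\zeta$ has interior, a contradiction.

This proves Prop.~\ref{structure}.

\begin{proof}[of Thm.~\ref{main}]
By Props.~\ref{cross} and~\ref{structure}, $E$ is unbounded iff
$\dim V\ge r-1$. This condition is decidable by Prop.~\ref{converge}, which
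gives the first assertion.

For the Continuous Skolem Problem, answer yes if $f$ has infinitely many
zeros. Otherwise, replacing $f$ by $-f$ if necessary, the set
$E=\{t\ge0:f(t)\le0\}$ is bounded. If $f$ has eleven dominant roots and
$r=3$, then under Schanuel's conjecture Sec.~\ref{eleven} bounds $E$, or
$V$ is empty. In all other cases $V$ is thin. Whenever $V$ is thin,
Prop.~\ref{thin} computes a bound on $E$ unconditionally. We are left with
an instance of the bounded problem, to which Thm.~\ref{bounded} applies.
\qed
\end{proof}

\begin{proof}[of Thm.~\ref{allorders}]
The zeros have bounded gaps iff both $\{t\ge0:f(t)\le0\}$ and
$\{t\ge0:-f(t)\le0\}$ do. This is decidable by Props.~\ref{converge}
and~\ref{cross}.

Under the hypothesis of the second assertion, $h$ has rank $\rho\ge2$ and
length $m\le\rho+1$. If $\dim V\le r-2$, then Eq.~(\ref{sandwich}) gives
$h\ge0$ and $V\subseteq\{h=0\}$, so $V$ is thin by Lem.~\ref{few}. We
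conclude as in the preceding proof. \qed
\end{proof}

\appendix

\section{Mathematical Tools}\label{tools}

We use the following standard facts about semi-algebraic
sets~\cite{BCR98,vdD98}. The first-order theory of the reals has effective
quantifier elimination, and a sentence with algebraic coefficients holds
over $\RR$ iff it holds over the real algebraic numbers. Dimension is
computable. Every semi-algebraic set is a finite union of connected
analytic semi-algebraic manifolds. A semi-algebraic family of non-empty
sets has a semi-algebraic choice function. A semi-algebraic function is
continuous on each piece of some finite semi-algebraic partition. A
semi-algebraic subset of $\TT^r$ of dimension less than $r$ lies in the
zero set of a non-zero trigonometric polynomial.

The next lemma is a version of~\cite[Prop.~5]{COW16b} with parameters.

\begin{lemma}\label{eventual}
Let $y(t)=(e^{\kappa_1t},\dots,e^{\kappa_st})$ with the $\kappa_j$ real
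algebraic, and let $X\subseteq\RR^s\times\RR^d$ be semi-algebraic.
\begin{enumerate}
\item For each $x\in\RR^d$, the truth value of $(y(t),x)\in X$ is constant
for large $t$. The set of $x$ for which it is eventually true is
semi-algebraic.
\item If $X$ is given with algebraic coefficients then that set is
computable. If moreover $d=0$, a threshold for $t$ is computable.
\item Every $x$ in some dense open subset of $\RR^d$ has a neighbourhood
$U$ and a threshold $T$ such that the truth value is constant on
$[T,\infty)\times U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each polynomial $P$ in a quantifier-free description of $X$ as
$P(y(t),x)=\sum_\kappa e^{\kappa t}P_\kappa(x)$, with distinct exponents
$\kappa$. For large $t$, its sign is that of $P_\kappa(x)$ for the largest
$\kappa$ with $P_\kappa(x)\ne0$, and is zero if there is no such $\kappa$.
This gives the first two assertions. For the third, remove from $\RR^d$ the
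zero set of the leading non-zero polynomial $P_\kappa$ in each expansion.
\qed
\end{proof}

\begin{theorem}[Kronecker]\label{kronecker}
Let $b_1,\dots,b_r\in\RR$ be linearly independent over $\QQ$, and let
$W\subseteq\TT^r$ be non-empty and open. Then
$\{t\ge0:(e^{ib_1t},\dots,e^{ib_rt})\in W\}$ has bounded gaps.
\end{theorem}

The following consequence of Baker's theorem on linear forms in logarithms
is \cite[Lem.~13]{BDJB10}; see also \cite[Lem.~9]{COW16a}.

\begin{theorem}\label{baker}
Let $\omega,\omega'$ be real algebraic numbers, linearly independent over
$\QQ$, and let $\zeta,\zeta'\in\TT$ be algebraic. There are computable $N$
and $T$ such that, for all $t\ge T$,
\[
\max\bigl(|e^{i\omega t}-\zeta|,\ |e^{i\omega't}-\zeta'|\bigr)>t^{-N}\,.
\]
\end{theorem}

\begin{theorem}[Skolem--Mahler--Lech~\cite{Lec53}]\label{sml}
Let $s\ge1$, and let $d_1,\dots,d_s$ and $\mu_1,\dots,\mu_s$ be non-zero
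complex numbers such that no $\mu_i/\mu_j$ with $i\ne j$ is a root of
unity. Then $\sum_id_i\mu_i^k=0$ for only finitely many $k\in\ZZ$.
\end{theorem}

\defemph{Schanuel's conjecture} states that if $x_1,\dots,x_s\in\CC$ are
linearly independent over $\QQ$, then
$\QQ(x_1,\dots,x_s,e^{x_1},\dots,e^{x_s})$ has transcendence degree at
least $s$.

\begin{theorem}[{\cite[Thm.~7]{COW16a}}]\label{bounded}
If Schanuel's conjecture holds, the bounded Continuous Skolem Problem is
decidable.
\end{theorem}

\section{Zero-Set Lemmas}\label{lemmas}

In this appendix, $h$ is a non-constant, non-negative trigonometric
polynomial, written as in Eq.~(\ref{trig}). Its mean $a$ is positive. We
put $\beta_j=|d_j|$. Every zero of $h$ is a minimum, so the gradient of $h$
vanishes there too.

The first lemma is essentially the single-constraint lemma
of~\cite[App.~B]{OW14}. We include a short proof.

\begin{lemma}\label{few}
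Let $h$ have length $m$ and rank $\rho$, and suppose that $\rho=1$ or
$m\le\rho+1$. Then finitely many cosets of codimension $\rho$ cover the
zeros of $h$. In particular, this holds whenever $m\le3$.
\end{lemma}

\begin{proof}
A basis of the group generated by the $\ell_j$ defines a surjection
$\TT^r\to\TT^\rho$ through which $h$ factors. So we may assume $\rho=r$,
and must show that the zero set is finite. This is clear if $r=1$.

Otherwise, suppose that the zero set contains an analytic arc. Along it,
write $d_jz^{\ell_j}=\beta_je^{i\theta_j}$. The vanishing of $h$ and of its
gradient gives
\[
a+2\sum_j\beta_j\cos\theta_j=0\,,\qquad
\sum_j\beta_j\sin\theta_j\,\ell_j=0\,.
\]
The $\theta_j$ are not all constant, so the $\ell_j$ are linearly
dependent. As $m\le\rho+1$, they satisfy a unique relation
$\sum_jk_j\ell_j=0$ up to scaling. Thus $\beta_j\sin\theta_j=k_js$ for some
non-constant function $s$ on the arc.

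Let $J=\{j:k_j\ne0\}$, and let $h_J$ be the sum of the pairs of terms of
$h$ indexed by $J$. For $j\notin J$ the angle $\theta_j$ is constant, so
$h_J$ is constant on the arc. On a subarc we have
\[
h_J=2\sum_{j\in J}\pm\beta_j\sqrt{1-\kappa_js^2}\,,\qquad
\kappa_j=k_j^2/\beta_j^2\,,
\]
with fixed signs. For distinct $\kappa>0$, the functions
$\sqrt{1-\kappa s^2}$ have distinct branch points, so together with $1$
they are linearly independent on any interval. The constant value of $h_J$
is therefore $0$.

However, the $\ell_j$ with $j\in J$ and the $\ell_j$ with $j\notin J$ span
complementary subspaces. Hence $h_J$ and $h-h_J$ can be minimised
independently, and every zero of $h$ minimises $h_J$. This minimum is
negative, since $h_J$ is non-zero and has mean zero. We have a
contradiction. \qed
\end{proof}

\begin{lemma}\label{five}
Let $h$ be defined on $\TT^3$, with length $5$ and rank $3$. On every
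connected analytic semi-algebraic arc of zeros of $h$, some monomial $z^q$
with $q\ne0$ is constant.
\end{lemma}

\begin{proof}
Suppose that no such monomial is constant on some arc. We study the points
at infinity of the complex curve containing the arc. Steps~1--3 show that
these determine the exponents $\ell_j$, up to two possibilities.
Steps~4 and~5 rule both out.

The restrictions of $z_1,z_2,z_3$ to the arc generate a function field of
one variable over $\CC$. For each place $P$ of this field, define
$v_P\in\ZZ^3$ by $\operatorname{ord}_P(z^p)=-p\cdot v_P$. A
\emph{direction} is a positive multiple $v$ of a non-zero $v_P$, scaled so
that $\max_j|\ell_j\cdot v|=1$.

The directions span $\RR^3$. Otherwise, some $z^q$ with $q\ne0$ would have
no zeros or poles, and would be constant. Complex conjugation of functions
on the arc sends $z^p$ to $z^{-p}$, so the negative of a direction is again
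a direction.

Let $A=\{0,\pm\ell_1,\dots,\pm\ell_5\}$, and write
$h=\sum_{p\in A}c_pz^p$. All the $c_p$ are non-zero. Since $h$ and its
gradient vanish on the arc, every affine function $\varphi$ on $\RR^3$
gives an identity in the function field:
\begin{equation}\label{euler}
\sum_{p\in A}\varphi(p)\,c_pz^p=0\,.
\end{equation}
Fix a direction $v$. Call $p\cdot v$ the \emph{level} of $p$, and put
$J(v)=\{j:|\ell_j\cdot v|=1\}$. Comparing leading terms in
Eq.~(\ref{euler}) gives two facts.
\begin{enumerate}
\item[(a)] If $\varphi\neq0$, the highest level among the points $p\in A$
with $\varphi(p)\ne0$ is attained at least twice.
\item[(b)] For each $j\in J(v)$, the vector $\ell_j$ lies in the span of
the $\ell_i$ with $i\in J(v)\setminus\{j\}$.
\end{enumerate}
For (b), let $\varphi$ range over the linear functions. We obtain
\begin{equation}\label{leading}
\sum_{p\in A,\ p\cdot v=1}\eta_p\,p=0\,,
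\end{equation}
where $\eta_p\ne0$ is the leading coefficient of $c_pz^p$ with respect to a
fixed local parameter at the place.

\medskip\noindent
\emph{Step 1: for every direction $v$, we have $|J(v)|\in\{3,4\}$, and
$\ell_j\cdot v=0$ for $j\notin J(v)$.}

Two distinct points of level $1$ are linearly independent, so (b) gives
$|J(v)|\ge3$. Apply (a) to $\varphi(p)=1-p\cdot v$. It shows that the
second highest level in $A$ is attained at least twice. If $|J(v)|=5$, that
level is attained only by $0$, which is impossible. If $|J(v)|=4$, it
follows that the remaining $\ell_j$ has level $0$.

Suppose that $|J(v)|=3$ and that the second highest level is positive. It
is then attained by two points $p,p'$, one from each remaining pair
$\pm\ell_j$. The three points of level $1$ are linearly dependent, hence
collinear. Take a non-zero affine $\varphi$ that vanishes on them and at
$p$. By (a), $\varphi(p')=0$. These five points span $\RR^3$ linearly, so
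$\varphi(0)\ne0$. Now $0$ is the only point of non-negative level at which
$\varphi$ is non-zero, contradicting (a).

\medskip\noindent
\emph{Step 2: $|J(v)|=4$ for every direction $v$.}

Suppose that $J(u)=\{1,2,3\}$ for some direction $u$. Changing the signs of
the $\ell_j$, we may assume that $\ell_1,\ell_2,\ell_3$ have level $1$ for
$u$. They are collinear, say with $\ell_2$ between the other two. Let $\Pi$
be the plane they span.

Neither $\ell_4$ nor $\ell_5$ lies in $\Pi$. Indeed, if $\ell_4\in\Pi$ then
$\ell_5\notin\Pi$. By (b) and Step~1, $\ell_5$ would then be orthogonal to
every direction, which is impossible. The case $\ell_5\in\Pi$ is symmetric.

Let $v$ be any direction. The numbers
$\ell_1\cdot v,\ell_2\cdot v,\ell_3\cdot v$ lie in $\{-1,0,1\}$, and are
either all equal or pairwise distinct. If they are equal then they are
non-zero, since $|J(v)|\ge3$. In that case (b) and $|J(v)|\le4$ give
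$J(v)=\{1,2,3\}$, so $v=\pm u$. If they are distinct then, up to the sign
of $v$, they are $1,0,-1$. In that case (b) gives $J(v)=\{1,3,4,5\}$.

Suppose that $v\ne v'$ are two directions giving the values $1,0,-1$. Then
$v-v'$ is orthogonal to $\Pi$, and hence to neither $\ell_4$ nor $\ell_5$.
So $v+v'$ is orthogonal to both $\ell_4$ and $\ell_5$, as is $u$. The
vectors $\ell_4,\ell_5$ are independent, because
$|\ell_4\cdot v|=|\ell_5\cdot v|=1$ and $\ell_4\ne\pm\ell_5$. Therefore
$v+v'=\kappa u$ for some $\kappa$. Pairing with $\ell_1$ gives $\kappa=2$,
and pairing with $\ell_2$ gives $\kappa=0$, which is absurd. So there are
at most two directions up to sign, and they cannot span $\RR^3$.

\medskip\noindent
\emph{Step 3: a normal form.}

Choose independent directions $v_1,v_2,v_3$. Each is orthogonal to exactly
one $\ell_j$. We claim that the three indices are distinct.

Suppose instead that $v_1$ and $v_2$ are both orthogonal to $\ell_5$. Each
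other $\ell_j$ lies in exactly one of the planes
$\Pi_\pm=(v_1\pm v_2)^\perp$, and both planes contain $\ell_5$. Each plane
contains at least one of $\ell_1,\dots,\ell_4$, since the rank is $3$. By
(b) for $v_1$, each then contains two. Say $\ell_1,\ell_2\in\Pi_+$ and
$\ell_3,\ell_4\in\Pi_-$. As $v_3$ is not orthogonal to $\ell_5$, we may
assume by symmetry that $J(v_3)=\{2,3,4,5\}$. But $\ell_2$ is not in the
plane $\Pi_-$ containing $\ell_3,\ell_4,\ell_5$, contradicting (b).

So we may assume that $\ell_k\cdot v_k=0$ for $k=1,2,3$. Give each vector
$p$ the coordinates $(p\cdot v_1,p\cdot v_2,p\cdot v_3)$. We are free to
negate any $v_k$ or $\ell_j$, and to permute $v_1,v_2,v_3$ together with
$\ell_1,\ell_2,\ell_3$. We can thus arrange that $\ell_4=(1,1,1)$,
$\ell_5=(1,1,-1)$ and $\ell_3=(1,\pm1,0)$. If $\ell_3=(1,1,0)$, then
$\ell_3,\ell_4,\ell_5$ span a plane not containing $\ell_2$, contradicting
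(b) for $v_1$. Negating $v_3$ and exchanging $\ell_4$ with $\ell_5$ if
necessary, we reach
\[
\begin{gathered}
\ell_1=(0,1,1)\,,\qquad\ell_2=(1,0,\pm1)\,,\qquad\ell_3=(1,-1,0)\,,\\
\ell_4=(1,1,1)\,,\qquad\ell_5=(1,1,-1)\,.
\end{gathered}
\]

\medskip\noindent
\emph{Step 4: constraints on the coefficients.}

The plane spanned by $\ell_3$ and $\ell_4$ has normal $(1,1,-2)$, and it
contains no other $\ell_j$. Average $h$ over the circle subgroup on which
$z^{\ell_3}$ and $z^{\ell_4}$ are trivial. This removes the other three
pairs of terms and preserves non-negativity. The arguments of $z^{\ell_3}$
and $z^{\ell_4}$ can be chosen independently, so $a\ge2\beta_3+2\beta_4$.
The same reasoning applies to $\ell_4$ and $\ell_5$, with normal
$(1,-1,0)$. Thus
\begin{equation}\label{lower}
a\ge2\beta_3+2\beta_4\quad\text{and}\quad a\ge2\beta_4+2\beta_5\,.
\end{equation}

Now fix $k\in\{1,2,3\}$ and a place with direction $v_k$. Let $[p]_k$ be
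the modulus of the leading coefficient of $z^p$ there, so that
$[p+p']_k=[p]_k[p']_k$. The points of level $1$ are the $\sigma_j\ell_j$
for $j\ne k$, where $\sigma_j=\ell_j\cdot v_k$. They span $\RR^3$, so they
satisfy a unique relation $\sum_{j\ne k}e_j\sigma_j\ell_j=0$ up to scaling.
We take the $e_j$ to be integers. Pairing with $v_k$ shows that
$\sum_je_j=0$. By Eq.~(\ref{leading}), there is $\kappa>0$ such that
\begin{equation}\label{ratios}
\beta_j[\sigma_j\ell_j]_k=\kappa|e_j|\qquad(j\ne k)\,.
\end{equation}
Raising these equations to the powers $e_j$ and multiplying gives
\begin{equation}\label{product}
\prod_{j\ne k}\bigl(\beta_j/|e_j|\bigr)^{e_j}=1\,.
\end{equation}

Finally, take $\varphi(p)=1-p\cdot v_k$ in Eq.~(\ref{euler}) and evaluate
at the place. The terms of level $1$ are absent and those of level $-1$
vanish. So $a+d_kz^{\ell_k}+\overline{d_k}z^{-\ell_k}$ has value $0$ there,
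and
\begin{equation}\label{upper}
a\le\beta_k\bigl([\ell_k]_k+[\ell_k]_k^{-1}\bigr)\,.
\end{equation}

\medskip\noindent
\emph{Step 5: the two cases.}

For $k=2$, the relation is $4\ell_1-2(-\ell_3)-3\ell_4+\ell_5=0$.
Equation~(\ref{product}) gives
\begin{equation}\label{second}
\frac{\beta_1^4\beta_5}{\beta_3^2\beta_4^3}=\frac{64}{27}\,.
\end{equation}

Suppose that $\ell_2=(1,0,1)$. The relations for $k=1$ and $k=3$ are
\[
4\ell_2-2\ell_3-3\ell_4+\ell_5=0\,,\qquad
2\ell_1+2\ell_2-3\ell_4-(-\ell_5)=0\,.
\]
The first gives Eq.~(\ref{second}) with $\beta_2$ in place of $\beta_1$, so
$\beta_1=\beta_2$. The second, through Eq.~(\ref{ratios}), then gives
$[\ell_1]_3=[\ell_2]_3$. Since $\ell_3=\ell_2-\ell_1$, we get
$[\ell_3]_3=1$. Now Eq.~(\ref{upper}) yields $a\le2\beta_3$, contradicting
Eq.~(\ref{lower}).

Suppose that $\ell_2=(1,0,-1)$. The relations for $k=1$ and $k=3$ are
\[
4\ell_2-2\ell_3+\ell_4-3\ell_5=0\,,\qquad
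2\ell_1-2(-\ell_2)-\ell_4+(-\ell_5)=0\,.
\]
By Eq.~(\ref{product}),
\[
\frac{\beta_2^4\beta_4}{\beta_3^2\beta_5^3}=\frac{64}{27}\,,\qquad
\beta_1^2\beta_5=\beta_2^2\beta_4\,.
\]
The first of these and Eq.~(\ref{second}) give
$\beta_1\beta_5=\beta_2\beta_4$. Hence $\beta_1=\beta_2$ and
$\beta_4=\beta_5$. Scale $h$ so that $\beta_4=\beta_5=1$. Then
$\beta_3=\frac{3\sqrt3}{8}\beta_1^2$.

We have $\ell_1=\ell_2-\ell_3+\ell_4-\ell_5$, so Eq.~(\ref{ratios}) for
$k=1$ gives
\[
[\ell_1]_1=\frac{4}{\beta_1}\cdot\frac{\beta_3}{2}\cdot\frac13
=\frac{2\beta_3}{3\beta_1}\,.
\]
By Eq.~(\ref{upper}),
\[
a\le\frac{2\beta_3}{3}+\frac{3\beta_1^2}{2\beta_3}
=\frac{2\beta_3}{3}+\frac{4}{\sqrt3}\,.
\]
On the other hand, Eq.~(\ref{lower}) gives
\[
a\ge\frac13(2\beta_3+2)+\frac23\cdot4=\frac{2\beta_3}{3}+\frac{10}{3}\,.
\]
Since $4/\sqrt3<10/3$, this is again a contradiction. \qed
\end{proof}

\end{document}
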